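\documentclass[12pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zbar}{\overline{\Z}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\qq}{[\![q]\!]}

\title{An elementary construction of weak eigenforms\\ of large filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rustom proved that for $p\geq 13$ and $n\geq 2$ the dc-weak eigenforms mod $p^n$
of a given level have unbounded weight filtration. His proof rests on Galois
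deformation theory and the structure of $p$-adic Hecke algebras. We give a short
proof using only $q$-expansions of classical forms: we write the eigenforms down
and count their distinct coefficients. The proof works for every prime $p$ and
produces weak eigenforms, so these admit no uniform weight bound either.
\end{abstract}

\section{Introduction}

Let $p$ be any prime, let $n\geq 1$, and fix a level $N=p^rN_0$ with $r\geq 1$
and $p\nmid N_0$. We regard $\Qbar$ as a subfield of both $\mathbb{C}$ and
$\Qbar_p$, and normalise the valuation of $\Qbar_p$ by $v_p(p)=1$. Forms mod
$p^n$ have their coefficients in the ring
\[ R=\overline{\Z/p^n\Z}=\Zbar_p/\{x\in\Zbar_p : v_p(x)>n-1\}, \]
which contains $\Z/p^n\Z$.

In order to study Galois representations with coefficients in $R$, Chen, Kiming
and Wiese (\cite{CKW13}) distinguished three kinds of eigenforms mod $p^n$. A
strong eigenform is the reduction of an eigenform in characteristic $0$. A weak
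eigenform is the reduction of a cusp form of a single weight, and need only be
an eigenform after reduction. For a dc-weak eigenform, the cusp form is replaced
by a divided congruence in the sense of Katz (\cite{Kat75}).

For each kind, one can ask whether all eigenforms of a given level occur in
bounded weight. For $n=1$ they do, by work of Jochnowitz (\cite{Joc82}). For
general $n$, Kiming, Rustom and Wiese, following an argument of Calegari,
obtained a bound for strong eigenforms.

\begin{theorem}[\cite{KRW16}, Theorem 3]
Let $p\geq 5$. Every strong eigenform mod $p^n$ of level $N_0$ is the reduction
of a cusp form of level $N_0$ whose weight is bounded in terms of $N_0$, $p$
and $n$.
\end{theorem}

Rustom then showed that the analogue for dc-weak eigenforms is false. Write
$D_w(R)$ for the module of divided congruences of level $N$ and weight at most
$w$ (see Section~\ref{dc}).

\begin{theorem}[\cite{Rus17}]\label{rustom}
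Let $p\geq 13$, $n\geq 2$ and $d\geq 0$. There are an integer $w>d$ and a
dc-weak eigenform $f\in D_w(R)$ which lies in no $D_{w'}(R)$ with $w'<w$.
\end{theorem}

His proof identifies dc-weak eigenforms with homomorphisms from a $p$-adic Hecke
algebra, and uses the fact that this algebra is Noetherian to compare the weight
filtration with a nilpotence filtration. Theorems of Gouv\^ea--Mazur, Yamagami,
Weston, Bella\"iche--Khare and Deo then exhibit a local component of the algebra
as a finite extension of a power series ring. Finally, one of the variables is
sent to a uniformiser of a highly ramified field.

The question for weak eigenforms was posed in \cite[\S1.5]{KRW16} and left open
in \cite{Rus17}. In \cite[\S1.2]{Rus19}, Rustom states the expectation that there
is no bound in that case either. We give a direct proof of Theorem~\ref{rustom}
which confirms this expectation and removes the restriction on $p$.

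\begin{mainthm}
Let $p$ be any prime, $n\geq 2$ and $d\geq 0$. There are an integer $w>d$ and a
weak (in particular, dc-weak) eigenform $f\in D_w(R)$ of level $N$ which lies in
no $D_{w'}(R)$ with $w'<w$.
\end{mainthm}

Here is the argument when $N_0=1$. Let $\Delta=\sum\tau(m)q^m$ be the
discriminant form, and consider
\[ f=\sum_{i\geq 0}\ \sum_{p\nmid m} p^{i/e}\,\tau(m)\,q^{p^im}\ \in R\qq . \]
This series is obtained from $\Delta$ by applying a polynomial in the operator
$V\colon q\mapsto q^p$. Since $V$ preserves cusp forms mod $p^n$ at the cost of
raising the weight (Lemma~\ref{V}), $f$ is a weak eigenform
(Proposition~\ref{construction}). Its coefficients include the $e+1$ distinct
elements $1,p^{1/e},\dots,p$ of $R$. But an element of $D_d(R)$ has a bounded
number of distinct coefficients (Lemma~\ref{count}), so $f\notin D_d(R)$ for
large $e$. We need only textbook facts: spaces of cusp forms are
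finite-dimensional, Hecke operators act on $q$-expansions by the usual formula,
$\Delta$ is an eigenform, and there is an Eisenstein series congruent to $1$
mod~$p$.

Several of the ideas come from earlier work. The use of a highly ramified
eigenvalue is Rustom's. Lemma~\ref{V} is a mod $p^n$ form of Serre's theorem that
$V$ preserves $p$-adic modular forms (\cite[\S2.1]{Ser73}), and our proof
condenses his. The series $\sum\lambda^iV^ig_0$ with $Ug_0=0$ is the familiar way
of producing $p$-adic eigenforms with a prescribed non-unit $U$-eigenvalue; see
Gouv\^ea (\cite[Chapter II]{Gou88}). In the language of Hecke algebras, it
corresponds to the fact that $U$ is a free variable (\cite{BK15}, \cite{Deo17}),
which is used in \cite{Rus17} and in \cite[\S2]{TW16}. What we add is that this
series can be combined with a count of coefficients, which makes Hecke algebras,
the nilpotence filtration and Galois representations unnecessary.

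Sections~\ref{dc}--\ref{large} contain the whole proof. Section~\ref{away} is a
complement, not used in the proof, on eigenforms with $Uf=0$.

\section{Divided congruences}\label{dc}

We identify modular forms with their $q$-expansions, and write $a_m(F)$ for the
coefficient of $q^m$ in a series $F$. For $\Gamma=\Gamma_0(M)$ or $\Gamma_1(M)$,
let $S_k(\Gamma,\Z)$ be the group of cusp forms of weight $k$ on $\Gamma$ with
integer coefficients. For a ring $\Lambda$, let $S_k(\Gamma,\Lambda)$ be the
$\Lambda$-span of its image in $\Lambda\qq$. We omit $\Gamma$ when it is
$\Gamma_1(N)$.

\begin{definition}
For $w\geq 0$, put
\[ D_w(\Z_p)=\Z_p\qq\cap\sum_{k=1}^{w}S_k(\Q_p). \]
Let $D_w(R)$ be the $R$-span of the image of $D_w(\Z_p)$ in $R\qq$, and let
$D(R)$ be the increasing union of the $D_w(R)$. The weight filtration $\omega(f)$
of $f\in D(R)$ is the least $w$ for which $f\in D_w(R)$.
\end{definition}

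In \cite{Rus17}, $\Z_p$ may be replaced by the ring of integers $\mathcal{O}$ of
a finite extension of $\Q_p$. This gives the same module $D_w(R)$, as one sees by
expanding coefficients in a $\Z_p$-basis of $\mathcal{O}$.

\begin{lemma}\label{count}
For each $d\geq 0$ there is an integer $C(d)\geq 1$ such that the coefficients of
any $f\in D_d(R)$ take at most $C(d)$ distinct values.
\end{lemma}

\begin{proof}
The space $\sum_{k=1}^d S_k(\Q_p)$ is finite-dimensional, so for some $j$ its
elements are determined by their first $j$ coefficients. Hence $D_d(\Z_p)$ embeds
in $\Z_p^j$, and has a finite $\Z_p$-basis $F_1,\dots,F_s$. Write
$f=c_1F_1+\dots+c_sF_s$ with $c_i\in R$. Every coefficient of $f$ lies in
$\Z_pc_1+\dots+\Z_pc_s$. Since $p^nR=0$, this set has at most $p^{ns}$ elements,
and we take $C(d)=p^{ns}$.
\end{proof}

\section{Hecke operators and the operator $V$}\label{hecke}

For $c\geq 1$, define operators on power series over any ring by
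\[ U_c\Bigl(\sum a_mq^m\Bigr)=\sum a_{cm}q^m,\qquad
   V_c\Bigl(\sum a_mq^m\Bigr)=\sum a_mq^{cm}. \]
Then $U_cV_c=1$, and $V_c$ commutes with $U_b$ and $V_b$ when $(b,c)=1$. We write
$U=U_p$ and $V=V_p$. The Hecke operator $T_m$ acts on cusp forms of weight $k$ on
$\Gamma_0(M)$ by
\begin{equation}\label{Tm}
T_m=\sum_{c\mid m,\ (c,M)=1}c^{k-1}\,V_c\,U_{m/c}
\end{equation}
(\cite[Proposition 5.3.1]{DS05}). The classical operators $U$ and $T_m$,
$p\nmid m$, of level $N$ induce $R$-linear operators on $D(R)$
(\cite[\S3]{Rus19}). In the proof we apply them only to elements of
$S_k(\Gamma_0(N),R)$, where they are given by the formulas above.

\begin{definition}
A dc-weak eigenform mod $p^n$ of level $N$ is an element $f\in D(R)$ with
$a_1(f)=1$ such that $Uf=a_p(f)f$ and $T_mf=a_m(f)f$ whenever $p\nmid m$. It is
weak if it lies in $S_k(R)$ for some $k$.
\end{definition}

By the Clausen--von Staudt theorem, the level $1$ Eisenstein series $E_{4(p-1)}$
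is $p$-integral and congruent to $1$ mod $p$ (\cite[\S1.1]{Ser73}). Clearing its
denominator with an integer congruent to $1$ mod $p$ gives a form
$E\in 1+p\Z\qq$. Thus
\[ A=E^{p^{n-1}}\in 1+p^n\Z\qq \]
is a modular form of level $1$ and weight $t=4(p-1)p^{n-1}$. For $k\geq 1$, put
\[ \mathcal{S}_k=\bigcup_{j\geq 0}S_{k+jt}(\Gamma_0(N_0),R). \]
Multiplication by $A$ is the identity on $R\qq$. The union is therefore
increasing, and $\mathcal{S}_k$ is an $R$-module.

\begin{lemma}\label{V}
The module $\mathcal{S}_k$ is stable under $V$.
\end{lemma}

\begin{proof}
By linearity, it suffices to treat the image of a form
$F\in S_w(\Gamma_0(N_0),\Z)$, where $w=k+jt$. The form $B=A^{p^{w-1}}$ has weight
$b=tp^{w-1}\geq n$ and lies in $1+p^{n+w-1}\Z\qq$. Apply \eqref{Tm} in level
$N_0$, in weights $w$ and $w+b$. Modulo $p^{n+w-1}\Z\qq$, we get
\begin{align*}
B\cdot T_pF&\equiv UF+p^{w-1}VF,\\
T_p(BF)=U(BF)+p^{w+b-1}V(BF)&\equiv UF.
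\end{align*}
Both $B\cdot T_pF$ and $T_p(BF)$ are cusp forms of weight $w+b$ on
$\Gamma_0(N_0)$. Hence so is
\[ p^{1-w}\bigl(B\cdot T_pF-T_p(BF)\bigr). \]
By the two congruences, this form has integer coefficients and is congruent to
$VF$ mod $p^n$. Since $t\mid b$, its image lies in $\mathcal{S}_k$.
\end{proof}

\section{Weak eigenforms of large filtration}\label{large}

We first show that the eigenvalue at $p$ of a classical eigenform can be replaced
by any nilpotent element of $R$.

\begin{proposition}\label{construction}
Let $g\in S_k(\Gamma_0(N_0),\Zbar)$ be a normalised eigenform for all Hecke
operators of level $N_0$, and let $\lambda\in R$ be nilpotent. Then
\[ f=\sum_{i\geq 0}\ \sum_{p\nmid m}\lambda^i\,a_m(g)\,q^{p^im} \]
lies in $\mathcal{S}_k$ and is a weak eigenform mod $p^n$ of level $N$.
\end{proposition}

\begin{proof}
We work in $R\qq$. Let $g_0=\sum_{p\nmid m}a_m(g)q^m$. Since
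$Ug+p^{k-1}Vg=a_p(g)g$, we have
\[ g_0=g-VUg=\bigl(1-a_p(g)V+p^{k-1}V^2\bigr)g. \]
Now $f=\sum_i\lambda^iV^ig_0$, and this sum is finite. So $f=P(V)g$ for a
polynomial $P\in R[X]$, and Lemma~\ref{V} gives $f\in\mathcal{S}_k$. That is,
$f\in S_w(\Gamma_0(N_0),R)\subset S_w(\Gamma_0(N),R)$ for some
$w\equiv k\pmod t$.

Clearly $a_1(f)=1$. From $Ug_0=0$ and $UV=1$ we obtain $Uf=\lambda f=a_p(f)f$.
Let $p\nmid m$. A divisor $c$ of $m$ satisfies $c^t=1$ in $R$, and is prime to $N$
exactly when it is prime to $N_0$. So \eqref{Tm} defines the same operator $T_m$
on $R\qq$ in weight $w$ and level $N$ as in weight $k$ and level $N_0$. This
operator commutes with $V$, whence
\[ T_mf=P(V)T_mg=a_m(g)f=a_m(f)f. \qedhere \]
\end{proof}

\begin{theorem}\label{main}
Let $p$ be any prime, $n\geq 2$ and $d\geq 0$. There are an integer $w>d$ and a
weak (in particular, dc-weak) eigenform $f\in D_w(R)$ of level $N$ which lies in
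no $D_{w'}(R)$ with $w'<w$.
\end{theorem}

\begin{proof}
We take for $g$ the usual stabilisation of $\Delta$ to level $N_0$. For each prime
$\ell\mid N_0$, let $\alpha_\ell,\beta_\ell$ be the roots of
$X^2-\tau(\ell)X+\ell^{11}$, and put
\[ g=\prod_{\ell\mid N_0}(1-\beta_\ell V_\ell)\,\Delta\ \in S_{12}(\Gamma_0(N_0),\Zbar). \]
The relation $U_\ell\Delta=\tau(\ell)\Delta-\ell^{11}V_\ell\Delta$ gives
$U_\ell g=\alpha_\ell g$ for primes $\ell\mid N_0$, and $T_\ell g=\tau(\ell)g$ for
all other primes. So $g$ is a normalised eigenform of level $N_0$.

Let $e=C(d)$, choose $\pi\in\Zbar_p$ with $\pi^e=p$, and let $\lambda$ be the
image of $\pi$ in $R$. Then $\lambda^{en}=0$, and Proposition~\ref{construction}
gives a weak eigenform $f$ with $a_{p^i}(f)=\lambda^i$ for all $i\geq 0$. For
$0\leq i<j\leq e$ we have
\[ v_p(\pi^i-\pi^j)=i/e<1\leq n-1, \]
so $\lambda^i\neq\lambda^j$. Thus $f$ has at least $C(d)+1$ distinct
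coefficients, and $f\notin D_d(R)$ by Lemma~\ref{count}. The theorem follows with
$w=\omega(f)$.
\end{proof}

\begin{remark}
The question in \cite[\S1.5]{KRW16} concerns levels prime to $p$. The form $f$
answers it too, because $f$ lies in $S_w(\Gamma_0(N_0),R)$ for some $w>n$, and on
that module $T_p=U$.
\end{remark}

\begin{remark}
As in \cite{Rus17}, the ramification of the coefficients grows with $d$, so there
is no conflict with weight bounds for a restricted ring of coefficients. A remark
in \cite{KRW16} derives weight bounds for weak eigenforms from Buzzard's
hypothetical bound on the degrees of the $p$-adic coefficient fields of newforms.
We read that remark as concerning weak eigenforms whose coefficients obey the
same bound, and we draw no conclusion about Buzzard's question.
\end{remark}

\section{Must the eigenvalue of $U$ vary?}\label{away}

The forms constructed above all have the same eigenvalues away from $p$. For
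dc-weak eigenforms, Lemma~\ref{count} also shows that those eigenvalues alone can
force the filtration to be large. Here we quote a consequence of Katz--Hida
theory (\cite[Proposition 2]{CKW13}): if $p\geq 5$, then every divided congruence
over $R$ of level $p^jN_0$, $j\geq 0$, has the same $q$-expansion as one of level
$N_0$.

\begin{proposition}
Let $p\geq 5$, $n\geq 2$ and $d\geq 0$. There is a dc-weak eigenform $f$ mod $p^n$
of level $N$ with $Uf=0$ such that, for every $M\geq 1$, no element of $D_d(R)$
agrees with $f$ in all coefficients of index prime to $M$.
\end{proposition}

\begin{proof}
Choose $u$ with $p^u>C(d)^2$, and a faithful character $\chi$ of the cyclic group
$(\Z/p^{n+u}\Z)^\times$. Let $g$ be as in the proof of Theorem~\ref{main}. The
twist $\sum_{p\nmid m}\chi(m)a_m(g)q^m$ is a cusp form of weight $12$, level
$N'=p^{2(n+u)}N$ and character $\chi^2$ (\cite[Proposition 3.64]{Shi71}), and it
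is a normalised eigenform killed by $U$. By the result just quoted, its reduction
$f$ lies in $D(R)$. Since $N$ and $N'$ have the same prime divisors, the Hecke
operators of level $N'$ restrict to those of level $N$. So $f$ is a dc-weak
eigenform of level $N$.

For a prime $\ell\nmid MN$ with $\ell\equiv 1\pmod{p^n}$, we have in $R$
\[ a_\ell(f)^2-a_{\ell^2}(f)=\chi(\ell)^2\ell^{11}=\chi(\ell)^2. \]
By Dirichlet's theorem, $\chi(\ell)^2$ runs through all $p^u$-th roots of unity.
These remain distinct in $R$, because $v_p(1-\zeta)\leq 1$ for every root of unity
$\zeta\neq 1$. Hence the pair $(a_\ell(f),a_{\ell^2}(f))$ takes more than $C(d)^2$
values, and the coefficients of $f$ of index prime to $M$ take more than $C(d)$
values. Now apply Lemma~\ref{count}.
\end{proof}

\end{document}
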